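\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The symplectic Balian--Low theorem\\ from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Balian--Low theorem for the symplectic form on
$\R^{2d}$, due to Benedetto, Czaja, and Maltsev. The proof compares the norms
of two functions, by means of Parseval's identity for one and Bessel's
inequality for the other. It uses no change of representation, and it shows
that the index set of the Gabor orthonormal basis need not be symmetric.

The companion theorem for exact frames on lattices follows from the same lemma.
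\end{abstract}

\section{Introduction}

To a point $\lambda=(m,n)\in\R^d\times\R^d$ we attach the unitary operator
\[
T_\lambda f(x)=e^{2\pi i n\cdot x}f(x+m)
\]
on $L^2(\R^d)$, and we abbreviate $T_\lambda f$ to $f_\lambda$. A function $g$
and a countable set $\Lambda\subset\R^{2d}$ determine the {\it Gabor system}
$\{g_\lambda:\lambda\in\Lambda\}$; see \cite{G} for the general theory. For
$\mu=(m',n')$ one has
\begin{equation}\label{group}
T_\lambda T_\mu=e^{2\pi i m\cdot n'}\,T_{\lambda+\mu}.
\end{equation}
In particular, the adjoint $T_\lambda^*$ is a unimodular multiple of
$T_{-\lambda}$. Inner products are linear in the first variable.

A Gabor system is a {\it frame} if $\sum_\lambda|\ip{f}{g_\lambda}|^2$ is
bounded above and below by positive multiples of $\|f\|_2^2$. It is an
{\it exact frame} if, in addition, no proper subsystem is a frame. For a frame
on a lattice $\Lambda$, the {\it canonical dual} of $g$ is $\tilde g=S^{-1}g$,
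where $Sf=\sum_\lambda\ip{f}{g_\lambda}g_\lambda$. We need two standard
properties of exact frames on lattices \cite{BHW,G}: for all
$\lambda,\mu\in\Lambda$ and $f,h\in L^2(\R^d)$,
\begin{equation}\label{dual}
\ip{g_\lambda}{\tilde g_\mu}=\delta_{\lambda,\mu}
\qquad\text{and}\qquad
\ip{f}{h}=\sum_{\lambda\in\Lambda}\ip{f}{\tilde g_\lambda}\ip{g_\lambda}{h},
\end{equation}
the series being absolutely convergent.

For $v=(a,b)$ and $w=(a',b')$ in $\R^d\times\R^d$, put
\[
\Omega(v,w)=a\cdot b'-b\cdot a',
\qquad
Q_vf=(a\cdot x)f+\frac{i}{2\pi}\,b\cdot\nabla f .
\]
Thus $\Omega$ is the {\it symplectic form}. The operator $Q_v$ acts in the
sense of distributions, and $\|Q_vf\|_2=\infty$ means that
$Q_vf\notin L^2(\R^d)$.

Balian \cite{Bal} and Low \cite{L} discovered that if
$\{g_\lambda:\lambda\in\Z^2\}$ is an orthonormal basis for $L^2(\R)$, then
$xg$ and $g'$ cannot both be square integrable. Battle \cite{Bat} derived this
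from the canonical commutation relation. Benedetto, Czaja, and Maltsev
\cite[Theorem 3.6]{BCM} obtained the following extension.

\begin{theorem}[Symplectic Balian--Low theorem]\label{bcm}
Suppose that $\Lambda=-\Lambda$ and that $\{g_\lambda:\lambda\in\Lambda\}$ is
an orthonormal basis for $L^2(\R^d)$. Then $\|Q_vg\|_2\|Q_wg\|_2=\infty$
whenever $\Omega(v,w)\neq0$.
\end{theorem}

\noindent{\bf Remark.}
The proof in \cite{BCM} has two stages. First, Battle's argument settles the
case of the operators $x^j$ and $\partial/\partial x^j$, a case also obtained
by Gr\"ochenig, Han, Heil, and Kutyniok \cite{GHHK}. It expands an inner
product in the basis and replaces $\lambda$ by $-\lambda$ in the sum, so it
needs $\Lambda=-\Lambda$. Second, general $v,w$ are reduced to this case by
means of symplectic bases, generalized Fourier transforms, and a study of
degenerate configurations. Steger pointed out that one can use the metaplectic
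representation instead; see the acknowledgments in \cite{BCM}. Moscolari and
Panati \cite{MP} later gave a representation-independent form of Battle's
argument, for two-dimensional lattices. For recent developments on lattices
see \cite{CP}. Irregular sets are treated in \cite{AFK,GOR}, under a different
hypothesis, namely that $g$ lies in the Feichtinger algebra.

We keep Battle's idea of moving an operator across a time-frequency shift and
removing the resulting scalar term by orthogonality. What we add is to apply it
to $Q_v+iQ_w$, so that only the moduli of the coefficients matter, and then to
use Bessel's inequality in place of a second expansion. This eliminates the
reduction to standard coordinates, the phase computations, and the symmetry
hypothesis. We do not know of an earlier proof without that hypothesis.

\medskip

Section 2 contains the one lemma that we need. In Section 3 we prove Theorem
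\ref{main}, which is Theorem \ref{bcm} for arbitrary $\Lambda$, and Theorem
\ref{frames}, which is the second main result of \cite{BCM}.

\section{Ladder operators and the symplectic form}

Fix any $v,w\in\R^{2d}$. We define the {\it ladder operators} and their common
domain by
\[
Q_\pm=Q_v\pm iQ_w,
\qquad
\D=\{f\in L^2(\R^d): Q_vf,\ Q_wf\in L^2(\R^d)\}.
\]
On $C_c^\infty(\R^d)$ the operators $Q_v$ and $Q_w$ are symmetric, and the
product rule gives
\begin{equation}\label{rules}
Q_vQ_w-Q_wQ_v=\frac{\Omega(v,w)}{2\pi i}\,{\rm Id},
\qquad
Q_vT_\lambda=T_\lambda Q_v-(v\cdot\lambda)\,T_\lambda .
\end{equation}

\begin{lemma}\label{lemma}
For all $f,h\in\D$ and $\lambda\in\R^{2d}$,
\begin{align}
\ip{Q_+f}{Q_+h}&=\ip{Q_-f}{Q_-h}+\frac{\Omega(v,w)}{\pi}\,\ip{f}{h},
\label{gap}\\
\ip{Q_+f}{T_\lambda h}&=\ip{T_\lambda^*f}{Q_-h}
-(v\cdot\lambda+i\,w\cdot\lambda)\,\ip{f}{T_\lambda h}.
\label{shift}
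\end{align}
\end{lemma}

\begin{proof}
On $C_c^\infty(\R^d)$ the operators $Q_+$ and $Q_-$ are formal adjoints of each
other, and by (\ref{rules}),
\[
Q_-Q_+=Q_+Q_-+\frac{\Omega(v,w)}{\pi}\,{\rm Id},
\qquad
Q_-T_\lambda=T_\lambda Q_--(v\cdot\lambda-i\,w\cdot\lambda)\,T_\lambda .
\]
This proves both identities for test functions.

We pass to $\D$ by the usual mollification \cite{F}. Take
$\chi,\eta\in C_c^\infty(\R^d)$ with $\chi(0)=\int\eta=1$, and let
$\eta_\varepsilon(x)=\varepsilon^{-d}\eta(x/\varepsilon)$. For
$f\in L^2(\R^d)$, the test functions
$R_\varepsilon f=\chi(\varepsilon x)(\eta_\varepsilon*f)$ tend to $f$ in
$L^2(\R^d)$ as $\varepsilon\to0$. If $f\in\D$ and $v=(a,b)$, then
\[
Q_vR_\varepsilon f-R_\varepsilon Q_vf
=\chi(\varepsilon x)\,\Big(\big((a\cdot x)\eta_\varepsilon\big)*f\Big)
+\frac{i\varepsilon}{2\pi}\,(b\cdot\nabla\chi)(\varepsilon x)\,
(\eta_\varepsilon*f).
\]
Since $\|(a\cdot x)\eta_\varepsilon\|_1=\varepsilon\|(a\cdot x)\eta\|_1$, the
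right side has $L^2$ norm $O(\varepsilon)$. Hence
$Q_vR_\varepsilon f\to Q_vf$ in $L^2(\R^d)$, and the same holds for $w$. Now
apply the two identities to $R_\varepsilon f$ and $R_\varepsilon h$, and let
$\varepsilon\to0$.
\end{proof}

\noindent{\bf Remark.}
If $v\neq0$, $f\in L^2(\R^d)$, and $Q_vf=0$, then $f=0$. Indeed, (\ref{shift})
with $w=0$, $h=f$, and $\lambda=tv$ gives $\ip{f}{T_{tv}f}=0$ for $t\neq0$, and
we let $t\to0$. Thus no factor in the products (\ref{product}) and
(\ref{product4}) below is zero, and in each case it suffices to show that some
factor is infinite.

\section{Balian--Low theorem for bases and exact frames}

We come to the main result.

\begin{theorem}\label{main}
Let $\Lambda\subset\R^{2d}$ be any countable set, and suppose that
$\{g_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis for $L^2(\R^d)$. If
$v,w\in\R^{2d}$ and $\Omega(v,w)\neq0$, then
\begin{equation}\label{product}
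\|Q_vg\|_2\,\|Q_wg\|_2=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $g\in\D$. Interchanging $v$ and $w$ if necessary, we may assume
that $\Omega(v,w)>0$. We may also assume that $0\in\Lambda$: for
$\lambda_0\in\Lambda$, applying $T_{-\lambda_0}$ to the basis shows, by
(\ref{group}), that $\Lambda$ can be replaced by $\Lambda-\lambda_0$ with the
same $g$.

For each $\lambda\in\Lambda$, either $\lambda=0$ or $\ip{g}{T_\lambda g}=0$, so
the last term of (\ref{shift}) vanishes when $f=h=g$. Moreover, the system
$\{T_\lambda^*g:\lambda\in\Lambda\}$ is orthonormal, because (\ref{group})
gives
\[
|\ip{T_\lambda^*g}{T_\mu^*g}|=|\ip{g}{T_{\lambda-\mu}g}|
=|\ip{T_\mu g}{T_\lambda g}|.
\]
Parseval's identity, (\ref{shift}), and Bessel's inequality now yield
\begin{equation}\label{bessel}
\|Q_+g\|_2^2
=\sum_{\lambda\in\Lambda}|\ip{Q_+g}{T_\lambda g}|^2
=\sum_{\lambda\in\Lambda}|\ip{T_\lambda^*g}{Q_-g}|^2
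\le\|Q_-g\|_2^2 .
\end{equation}
But $\|Q_+g\|_2^2=\|Q_-g\|_2^2+\Omega(v,w)/\pi$ by (\ref{gap}), a
contradiction.
\end{proof}

\noindent{\bf Example.}
Let $d=1$, let $g$ be the indicator function of $[0,1]$, and let
$\Lambda=\{(m,n+t_m):m,n\in\Z\}$. This gives an orthonormal basis for every
real sequence $(t_m)$; see \cite{GLW} for a study of such bases. If $t_0=1/3$
and all other $t_m$ vanish, then no translate of $\Lambda$ is symmetric. So
Theorem \ref{main} applies to more bases than Theorem \ref{bcm} does.

\medskip

\noindent{\bf Remark.}
Completeness was used only in the first equality of (\ref{bessel}). If
$g\in\D$, $0\in\Lambda$, and $\{g_\lambda:\lambda\in\Lambda\}$ is merely an
orthonormal system, with closed linear span $V$, then the same lines give
\[
{\rm dist}(Q_+g,V)^2\ge\frac{\Omega(v,w)}{\pi}.
\]
Equality holds for $g(x)=2^{1/4}e^{-\pi x^2}$, $\Lambda=\{0\}$, $v=(1,0)$, and
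$w=(0,1)$. Related distance estimates for lattices in $\R^2$ appear in
\cite{CLPV}.

\medskip

The next statement is \cite[Theorem 3.7]{BCM}. Its proof is the biorthogonal
form of Battle's computation (see \cite{DJ,BHW}), applied directly to the
ladder operators.

\begin{theorem}\label{frames}
Let $\Lambda\subset\R^{2d}$ be a lattice, suppose that
$\{g_\lambda:\lambda\in\Lambda\}$ is an exact frame for $L^2(\R^d)$, and let
$\tilde g$ be the canonical dual of $g$. If $v,w\in\R^{2d}$ and
$\Omega(v,w)\neq0$, then
\begin{equation}\label{product4}
\|Q_vg\|_2\,\|Q_wg\|_2\,\|Q_v\tilde g\|_2\,\|Q_w\tilde g\|_2=\infty .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $g,\tilde g\in\D$. By biorthogonality, the last term of
(\ref{shift}) vanishes for every $\lambda\in\Lambda$ when $(f,h)$ is
$(g,\tilde g)$ or $(\tilde g,g)$. Therefore, by (\ref{dual}),
\begin{align*}
\ip{Q_+g}{Q_+\tilde g}
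&=\sum_{\lambda\in\Lambda}
\ip{Q_+g}{T_\lambda\tilde g}\,\ip{T_\lambda g}{Q_+\tilde g}\\
&=\sum_{\lambda\in\Lambda}
\ip{T_\lambda^*g}{Q_-\tilde g}\,\ip{Q_-g}{T_\lambda^*\tilde g}
=\ip{Q_-g}{Q_-\tilde g}.
\end{align*}
In the last step we replaced $T_\lambda^*$ by $T_{-\lambda}$ in both factors,
where the unimodular constants cancel, and used (\ref{dual}) again. Since
$\ip{g}{\tilde g}=1$ and $\Omega(v,w)\neq0$, this contradicts (\ref{gap}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK} G. Ascensi, H. G. Feichtinger, and N. Kaiblinger, Dilation of the
Weyl symbol and Balian--Low theorem, {\it Trans. Amer. Math. Soc.} 366 (2014),
3865--3880.

\bibitem{Bal} R. Balian, Un principe d'incertitude fort en th\'eorie du signal
ou en m\'ecanique quantique, {\it C. R. Acad. Sci. Paris} 292 (1981),
1357--1362.

\bibitem{Bat} G. Battle, Heisenberg proof of the Balian--Low theorem,
{\it Lett. Math. Phys.} 15 (1988), 175--177.

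\bibitem{BCM} J. J. Benedetto, W. Czaja, and A. Ya. Maltsev, The Balian--Low
theorem for the symplectic form on $\R^{2d}$, arXiv:math/0212186 (2002).

\bibitem{BHW} J. J. Benedetto, C. Heil, and D. F. Walnut, Differentiation and
the Balian--Low theorem, {\it J. Fourier Anal. Appl.} 1 (1995), 355--402.

\bibitem{CLPV} A. Caragea, D. G. Lee, F. Philipp, and F. Voigtlaender, A
quantitative subspace Balian--Low theorem, arXiv:1904.12250 (2019).

\bibitem{CP} A. Caragea and G. Pfander, Schwartz-class Gabor windows and the
Balian--Low classification, arXiv:2609.06255 (2026).

\bibitem{DJ} I. Daubechies and A. J. E. M. Janssen, Two theorems on lattice
expansions, {\it IEEE Trans. Inform. Theory} 39 (1993), 3--6.

\bibitem{F} K. O. Friedrichs, The identity of weak and strong extensions of
differential operators, {\it Trans. Amer. Math. Soc.} 55 (1944), 132--151.

\bibitem{GLW} J.-P. Gabardo, C.-K. Lai, and Y. Wang, Gabor orthonormal bases
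generated by the unit cubes, arXiv:1411.7765 (2014).

\bibitem{G} K. Gr\"ochenig, {\it Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{GHHK} K. Gr\"ochenig, D. Han, C. Heil, and G. Kutyniok, The
Balian--Low theorem for symplectic lattices in higher dimensions,
{\it Appl. Comput. Harmon. Anal.} 13 (2002), 169--176.

\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a, and J. L. Romero, Deformation
of Gabor systems, arXiv:1311.3861 (2013).

\bibitem{L} F. Low, Complete sets of wave packets, in {\it A Passion for
Physics: Essays in Honor of Geoffrey Chew}, World Scientific, Singapore, 1985,
17--22.

\bibitem{MP} M. Moscolari and G. Panati, Symmetry and localization for magnetic
Schr\"odinger operators: Landau levels, Gabor frames and all that,
arXiv:1902.02101 (2019).

\end{thebibliography}

\end{document}
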